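# Onset of three-dimensional convection in a uniform horizontal magnetic field: a $Q^{3/2}$ bound from the full equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rayleigh–Bénard convection in a uniform horizontal magnetic field is analysed without modal truncation, for stress-free plates and a periodic box. For large Chandrasekhar number $Q$ and Prandtl number $P_r\le Q^{-7/4}$, we prove that every solution becomes two-dimensional exponentially fast if $0<R/R_c-1\le c_0P_r^2Q^{3/2}$. This excludes the wavy instability, and also all finite-amplitude three-dimensional states. The exponent $3/2$ exceeds the value $1.1$ fitted to a twelve-mode model and the largest value, $1$, that the kinetic energy method can give. In the same range, every recurrent flow with the symmetry of that model is steady. We also prove that a sufficiently strong field makes every flow two-dimensional at arbitrary $R$ and $P_r$.

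## I. Introduction

Convection of liquid metals in a magnetic field arises in planetary interiors, in crystal growth and in the cooling of fusion reactors. A horizontal field leaves the onset of convection unchanged, since rolls parallel to it feel no Lorentz force [1]. It acts on the secondary instabilities. At low Prandtl number the best known of these is the wavy instability, which in the absence of a field sets in at $R/R_c-1\propto P_r^2$ [2].

Fauve et al. [3] observed in mercury that a field along the rolls delays this instability. Their data and the computations of Busse and Clever [4] gave a threshold shift proportional to $Q^\alpha$ with $\alpha\approx1.2$. Pal and Kumar [5] obtained $\alpha=1.1$ from a twelve-mode model with stress-free plates. Their model also showed alignment of the rolls and suppression of chaos. For the same plates, Nandukumar and Pal [6] found $\alpha=1.3$ in a forty-mode model and $\alpha=1.8$ in direct simulations. Sarkar et al. [7] reported two different exponents for oblique fields. All these values are fits over finite ranges of $Q$.

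The analytical results known to us concern flows without buoyancy. The stability of particular planar flows was studied in [8]. Gallet and Doering [9] proved that a strong field makes body-forced flow exactly two-dimensional. They estimate the kinetic energy of the three-dimensional part, which decays if the shear is below a multiple of $Q^{1/2}$. For convection near onset this criterion corresponds to $\alpha=1$.

In this paper we raise the admissible shear to $Q^{3/4}$, by giving separate weights to the vorticity and the velocity along the field. For convection this yields the lower bound $R/R_c-1\ge c_0P_r^2Q^{3/2}$ on the onset of any three-dimensional motion in the low-Prandtl-number limit. It holds for initial data of any size.

Section II describes the system, and Section III constructs the weighted energy. The results are stated, proved and compared with earlier work in Section IV. Section V concludes. The Appendix gives the threshold of the twelve-mode model in closed form.

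## II. Hydromagnetic system

We use the setting and units of [5]. The fluid occupies $0\le z\le1$, and the field points along $y$. The plates are stress-free and conduct heat and electricity perfectly. At zero magnetic Prandtl number the induced field is $(-\Delta)^{-1}\partial_yv$, and the Boussinesq equations become

$$\partial_tv+\Pi(v\cdot\nabla v)+Dv=R\,\Pi(\theta e_3),\qquad \nabla\cdot v=0,\tag{1}$$

$$P_r(\partial_t\theta+v\cdot\nabla\theta)=v_3+\Delta\theta .\tag{2}$$

Here $\Pi$ projects onto solenoidal fields. The operator $D$ contains the viscous and Joule damping, and multiplies the Fourier mode with wave vector $k$ by

$$d(k)=\rho+Qk_y^2/\rho,\qquad \rho=|k|^2 .$$

The period in $x$ is $2\pi/k_c$, with $k_c=\pi/\sqrt2$. The period in $y$ is $2\pi/q$, with $q>0$ arbitrary; Ref. [5] has $q=k_c$. We extend $v_1,v_2$ evenly and $v_3,\theta$ oddly in $z$, so that all fields are periodic. The mean velocity is conserved and is set to zero. We write $R_c=27\pi^4/4$ and $r=R/R_c$.

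The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the volume-averaged $L^2$ product and norm. **All constants depend only on $q$.**

A *solution* means a global Leray–Hopf weak solution that obeys the energy inequality from almost every time. Its temperature $1-z+P_r\theta$ is assumed to lie between the plate values $0$ and $1$, a property preserved by the maximum principle. Thus $|P_r\theta|\le1$. Differential inequalities are meant in the sense of distributions. The resulting bounds extend from almost all times to all times by weak continuity.

As in [9], a bar denotes the average over $y$, and we put

$$u=v-\bar v,\qquad \eta=\theta-\bar\theta .$$

These fields contain only modes with $|k_y|\ge q$. For $f$ of zero mean, Ladyzhenskaya's inequality in each plane $y=$ const gives

$$\big\|\,\overline{|f|^2}\,\big\|\le C\|f\|\,\|\nabla f\| .\tag{3}$$

Hence $\partial_t\bar v\in L^2_{\rm loc}H^{-1}$, and $\bar v$ satisfies its energy balance with equality. Subtracting that balance from the energy inequality for $v$ gives

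$$\tfrac12\tfrac{d}{dt}\|u\|^2+\langle Du,u\rangle\le-\langle u\cdot\nabla\bar v,u\rangle+R\langle\eta,u_3\rangle .\tag{4}$$

Since $\theta$ is bounded, (2) may be tested with $\eta$. The source terms are $\langle u_3,\eta\rangle+\langle P_r\bar\theta\,u,\nabla\eta\rangle$, so

$$P_r\tfrac{d}{dt}\|\eta\|^2+\|\nabla\eta\|^2\le C\|u\|^2 .\tag{5}$$

## III. Weighted energy

Joule damping is weak on disturbances that vary rapidly across the field, and shear can amplify their kinetic energy. Their vorticity and velocity along the field,

$$\zeta=\partial_zu_1-\partial_xu_3,\qquad w=u_2,$$

are much less affected by shear. Generalized energies built from such components have been used for the onset of rotating convection [10]. The weights below are adapted to the present problem.

Fix $h\ge1$ with $h^4\le Q$. Let $S=(1-h^{-3}\Delta)^{-1}$, a filter that makes the following quantities meaningful for weak solutions:

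$$E=\|S\zeta\|^2+h^2\|Sw\|^2+h\|u\|^2,$$

$$\Phi=\langle DS\zeta,S\zeta\rangle+h^2\langle DSw,Sw\rangle+h\langle Du,u\rangle .$$

**Lemma 1.** *With $J=|\partial_y|^{1/2}$,*

$$\|\nabla S\zeta\|^2+h^2\|\nabla Sw\|^2+h\|\nabla u\|^2\le\Phi,\tag{6}$$

$$h^2\|JS\zeta\|^2+h^4\|JSw\|^2\le\Phi,\qquad h^2E\le C\Phi,\tag{7}$$

$$h^6\|\partial_y(-\Delta)^{-1/2}Sw\|^2\le\Phi,\tag{8}$$

$$h^4\|u\|^2\le C\Phi .\tag{9}$$

*Proof.* The first three lines follow from $d\ge\rho$, from $d\ge2h^2|k_y|$ and from $d\ge h^4k_y^2/\rho$, respectively.

We prove (9) mode by mode. Put $K^2=k_x^2+k_z^2$. If $\rho\ge h^3$ or $K\le|k_y|$, then $hd\ge h^4/2$, and the last term of $\Phi$ suffices. Otherwise the symbol of $S$ exceeds $1/2$, and incompressibility gives

$$|\hat u|^2=\frac{|\hat\zeta|^2+k_y^2|\hat w|^2}{K^2}+|\hat w|^2\le\frac{2|\hat\zeta|^2}{\rho}+2|\hat w|^2 .$$

Now use $d\ge q^2h^4/\rho$ for $\hat\zeta$, and $h^2d\ge2qh^4$ for $\hat w$. ∎

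**Proposition 2.** *There are constants $\mu,\delta>0$ with the following property. Let $U(x,z,t)$ be a solenoidal field of zero mean with $U_2=0$, and put $V=v-U$. At times when*

$$\Gamma:=\|U\|_{W^{3,\infty}}\le\delta h^3,\qquad R\le\delta h^3,$$

*the functional $L=E+\mu h^4P_r\|\eta\|^2$ satisfies*

$$\dot L\le\Big[-c\min(h^2,P_r^{-1})+Ch^{7/2}\|\nabla V\|^2\Big]L .\tag{10}$$

*The same inequality holds for the equations linearized about a $y$-independent solution $\bar v$, with $V=\bar v-U$.*

*Proof.* The equation for $u$ is

$$\partial_tu+Du+\Pi(U\cdot\nabla u+u\cdot\nabla U)=\Pi f,\qquad f=R\eta e_3-\nabla\cdot T,$$

where $T=\bar V\otimes u+u\otimes\bar V+u\otimes u-\overline{u\otimes u}$. The last two terms of $T$ are absent in the linearized case. With $\Omega=\partial_zU_1-\partial_xU_3$ we obtain

$$\partial_t\zeta+D\zeta+U\cdot\nabla\zeta=-u\cdot\nabla\Omega+\Omega\,\partial_yw+(\nabla\times f)_2,$$

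$$\partial_tw+Dw+U\cdot\nabla w=-\partial_yp+(\Pi f)_2,\qquad -\Delta p=2\nabla\cdot(u\cdot\nabla U).$$

Test these equations with $S^2\zeta$ and $h^2S^2w$, and add $h$ times (4). This is legitimate because $\partial_tu\in L^{4/3}_{\rm loc}H^{-1}$ and

$$G:=\nabla\times(e_2S^2\zeta)+h^2e_2S^2w\in L^\infty_{\rm loc}H^2 .$$

The result is $\frac12\dot E+\Phi\le I_1+\dots+I_7$. We define and estimate the seven terms in turn.

*Advection.* Here $I_1=-\langle U\cdot\nabla\zeta,S^2\zeta\rangle-h^2\langle U\cdot\nabla w,S^2w\rangle$. For a scalar $s$ and $g=Ss$, commuting $\Delta$ with $U\cdot\nabla$ gives

$$S(U\cdot\nabla s)=U\cdot\nabla g+h^{-3}S\,\partial_i\big[(\partial_iU_j+\partial_jU_i)\partial_jg\big].$$

Since $\langle U\cdot\nabla g,g\rangle=0$, we get $|\langle U\cdot\nabla s,S^2s\rangle|\le C\Gamma h^{-3}\|\nabla g\|^2$. By (6), $|I_1|\le C\Gamma h^{-3}\Phi$.

*Vorticity gradient.* Here $I_2=-\langle u\cdot\nabla\Omega,S^2\zeta\rangle$. By (9) and (7),

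$$|I_2|\le C\Gamma\|u\|\,\|S\zeta\|\le C\Gamma h^{-2}h^{-1}\Phi .$$

*Stretching.* Here $I_3=\langle\Omega\,\partial_yw,S^2\zeta\rangle$. The identity

$$S^{-1}(\Omega g)=\Omega S^{-1}g-h^{-3}(2\nabla\Omega\cdot\nabla g+g\Delta\Omega)$$

shows that $S^{-1}\Omega S$ has norm at most $C\Gamma$ on $L^2$. So does its adjoint $S\Omega S^{-1}$. Since $\Omega$ does not depend on $y$, (7) gives

$$|I_3|\le C\Gamma\|JSw\|\,\|JS\zeta\|\le C\Gamma h^{-2}h^{-1}\Phi .$$

*Pressure.* Here $I_4=-h^2\langle\partial_yp,S^2w\rangle$. We have $\|\nabla p\|\le C\Gamma\|u\|$. By (9) and (8),

$$|I_4|\le h^2\|\nabla p\|\,\|\partial_y(-\Delta)^{-1/2}Sw\|\le Ch^2\,\Gamma h^{-2}h^{-3}\Phi .$$

*Shear production.* Here $I_5=-h\langle u\cdot\nabla U,u\rangle$. By (9), $|I_5|\le C\Gamma h^{-3}\Phi$.

These five terms therefore total at most $C\delta\Phi$.

*Buoyancy.* Here $I_6=R\langle\eta e_3,\Pi G+hu\rangle$. Estimates (7)–(9) give $\|(-\Delta)^{-1/2}(\Pi G+hu)\|\le Ch^{-1}\Phi^{1/2}$. Hence

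$$|I_6|\le\tfrac18\Phi+C\delta^2h^4\|\nabla\eta\|^2 .$$

*Remainder.* Here $I_7=\langle T,\nabla\Pi G\rangle-h\langle u\cdot\nabla\bar V,u\rangle$. The symbol of $S$ obeys $\hat S^2\rho^{3/2}\le h^{9/2}$ and $h^2\hat S^2\rho^{1/2}\le h^{7/2}$. The embedding $H^{1/2}\subset L^3$ and (6) then give

$$\|\nabla\Pi G\|_{L^3}\le C\|G\|_{H^{3/2}}\le Ch^{9/4}\Phi^{1/2}.$$

The embedding $H^1\subset L^6$ gives

$$\|T\|_{L^{3/2}}\le C\|\nabla V\|\,\|u\|\le Ch^{-1/2}\|\nabla V\|E^{1/2}.$$

By (3), the second part of $I_7$ is at most $Ch\|\nabla V\|\|u\|\|\nabla u\|\le C\|\nabla V\|(E\Phi)^{1/2}$. Altogether,

$$|I_7|\le\tfrac18\Phi+Ch^{7/2}\|\nabla V\|^2E .$$

Finally, add $\mu h^4$ times (5) to the inequality for $\dot E$. By (9), the new right-hand side is at most $C\mu\Phi$. Choosing first $\mu$ and then $\delta$ small, we find

$$\dot L\le-\Phi-\tfrac12\mu h^4\|\nabla\eta\|^2+Ch^{7/2}\|\nabla V\|^2E .$$

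Now (7) and Poincaré's inequality give (10). ∎

## IV. Results and discussions

### A. Convection near the onset

We first show that every solution is, on time average, close to a single pair of rolls. Put

$$\varepsilon=r-1,\qquad a=\sqrt\varepsilon/P_r .$$

The number $a$ plays the part of a Reynolds number, and it may be large. Let $U$ and $\Theta$ be the parts of $(v_1,0,v_3)$ and $\theta$ with wave vectors $(\pm k_c,0,\pm\pi)$. Put $V=v-U$ and $\vartheta=\theta-\Theta$.

**Lemma 3.** *There is $\varepsilon_0>0$ such that, if $0<\varepsilon\le\varepsilon_0$, $P_r\le1$ and $Q\ge2R_c/q^2$, every solution satisfies*

$$\limsup_{t\to\infty}\|v\|\le Ca,\qquad \limsup_{t\to\infty}\frac1t\int_0^t\|\nabla V\|^2\le C\varepsilon a^2 .$$

*Proof.* Let $k_H^2=k_x^2+k_y^2$. Incompressibility gives $|\hat v_3|\le k_H\rho^{-1/2}|\hat v|$, so that

$$2R|\hat v_3||\hat\theta|\le\beta\,(d|\hat v|^2+R\rho|\hat\theta|^2),\qquad \beta^2=\frac{Rk_H^2}{\rho^2d}.$$

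If $k_y\ne0$, then $\beta^2\le R/(Qq^2)\le r/2$. If $k=(mk_c,0,n\pi)$ with $n\neq0$, then

$$\beta^2=\frac{27\,r\,m^2}{(m^2+2n^2)^3}.$$

This equals $r$ for $|m|=|n|=1$ and is at most $r/2$ otherwise. The temperature has no modes with $n=0$. Define

$$X=\|\nabla U\|^2+R\|\nabla\Theta\|^2,\qquad Y=\langle DV,V\rangle+R\|\nabla\vartheta\|^2,\qquad F=2R\langle U_3,\Theta\rangle .$$

For $r\le9/8$ we have shown that $|F|\le\sqrt r\,X$ and $2R\langle V_3,\vartheta\rangle\le\frac34Y$.

We now use the background method [11], with

$$\tau=\frac{4\varepsilon}{\pi P_r}\sin2\pi z,\qquad W=\tfrac12\|v\|^2+\tfrac12RP_r\|\theta+\tau\|^2 .$$

The horizontal mean of $v_3$ vanishes, so (1) and (2) give

$$\dot W\le-X-Y+2R\langle v_3,\theta\rangle+8\varepsilon R\langle v_3\theta,\cos2\pi z\rangle-R\langle\nabla\vartheta,\nabla\tau\rangle .$$

Both $U_3$ and $\Theta$ are proportional to $\sin\pi z$. Therefore $\langle U_3\Theta,\cos2\pi z\rangle=-\frac12\langle U_3,\Theta\rangle$. The terms containing only $U$ and $\Theta$ add up to

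$$-X+(1-2\varepsilon)F\le-\tfrac32\varepsilon X .$$

The other terms total at most $-\frac14Y+C\varepsilon(\sqrt{XY}+Y)+C\varepsilon P_r^{-1}\sqrt Y$. For small $\varepsilon_0$, Young's inequality gives

$$\dot W\le-\varepsilon X-\tfrac18Y+C\varepsilon a^2 .$$

Since $W\le C(X+Y+a^2)$, it follows that $\limsup W\le Ca^2$. Averaging in time gives the second claim. ∎

### B. Inhibition of oscillatory instability

The main result is the following.

**Theorem 4.** *There are constants $c_0,Q_0>0$ with the following property. Put $Q_*=\min(Q,P_r^{-4/7})$, and suppose that*

$$Q_*\ge Q_0,\qquad 0<r-1\le c_0P_r^2Q_*^{3/2}.\tag{11}$$

*Then every solution satisfies*

$$\limsup_{t\to\infty}\frac1t\log\big(\|u\|^2+\|\eta\|^2\big)\le-c\sqrt{Q_*}.$$

*Moreover, every $y$-independent solution is linearly stable to disturbances with $k_y\ne0$.*

*Proof.* Take $h=Q_*^{1/4}$. Then

$$P_r\le h^{-7},\qquad a\le\sqrt{c_0}\,h^3,\qquad \varepsilon\le c_0h^{-8}.$$

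For large $Q_0$ and $c_0\le1$, Lemma 3 applies and $R\le\delta h^3$. The field $U$ lies in a fixed finite-dimensional space. At late times, therefore,

$$\Gamma\le C\|v\|\le C\sqrt{c_0}\,h^3\le\delta h^3,$$

provided $c_0$ is small. Thus (10) holds. By Lemma 3, the long-time average of its bracket is at most

$$-ch^2+Ch^{7/2}\varepsilon a^2\le-ch^2+Cc_0^2h^{3/2}\le-\tfrac12ch^2 .$$

Gronwall's inequality gives the first claim. The linearized form of (10) gives the second in the same way. ∎

Let $r_o(Q,P_r)$ be the threshold at which steady rolls along the field lose stability to any $y$-dependent disturbance, wavy or otherwise. Theorem 4 gives

$$\boxed{\;r_o(Q,P_r)-1\ \ge\ c_0P_r^2\,Q^{3/2}\qquad(Q\ge Q_0,\ P_r\le Q^{-7/4}).\;}\tag{12}$$

In particular, $\liminf_{P_r\to0}(r_o-1)/P_r^2$ grows at least as $Q^{3/2}$. The exponents $1.1$ and $1.3$ of the models in [5, 6] therefore cannot describe this quantity at large $Q$. The Appendix shows that $1.1$ is not asymptotic even within the twelve-mode model.

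The bound is compatible with the simulated exponent $1.8$ [6]. At $P_r=0.025$ that fit refers to oscillations of cross rolls, which appear after two-dimensionality has already been lost.

Taking $U=\bar v$ and $h=Q^{1/4}$ in the linearized form of Proposition 2 gives a criterion that does not require small $P_r$ or small $r-1$.

**Theorem 5.** *Let $Q\ge1$ and $P_r>0$. A $y$-independent solution with $v_2=0$, steady or not, is linearly stable to disturbances with $k_y\neq0$ if*

$$R+\sup_t\|v\|_{W^{3,\infty}}\le\delta\,Q^{3/4}.$$

A $y$-independent body force does not enter the equation for $u$. Theorem 5 therefore also applies to forced flows in a periodic box. There it raises the admissible amplitude from the order $Q^{1/2}$ of [9] to $Q^{3/4}$, at the cost of two more derivatives of the base flow.

This gain is out of reach of the kinetic energy alone. Consider rolls of amplitude $a$ and the disturbance

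$$u=\nabla\times\big[e_2\,\varphi(x,z)\cos(Q^{1/4}n\cdot\mathbf x)\cos qy\big].$$

Here $\varphi$ is a fixed cutoff near a point of nonzero strain, and $n$ is the unit vector along the axis of extension there. For large $Q$ we have $\langle Du,u\rangle\le CQ^{1/2}\|u\|^2$, while $-\langle u\cdot\nabla U,u\rangle\ge ca\|u\|^2$. The kinetic energy thus grows initially once $a>CQ^{1/2}$, that is, once $r-1>CP_r^2Q$. Theorem 4 shows that in the range (11) all such growth is transient.

### C. Orientation of convective rolls

Under (11), any pattern that varies along the field decays, including squares and rolls along $x$. The same is true far from onset if the field is strong enough. The next result extends the argument of [9] to convection.

**Theorem 6.** *Let $R,P_r>0$ be arbitrary. If $Q\ge C(1+R^2)\exp(CR^2/P_r^2)$, then $\|u\|+\|\eta\|\to0$ for every solution.*

*Proof.* Put $g=R^2/P_r^2$. The bound $|P_r\theta|\le1$ gives $\frac d{dt}\|v\|^2+\|\nabla v\|^2\le Cg$. Hence, for large $s$ and all $t>s$,

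$$\int_s^t\|\nabla v\|^2\le Cg(1+t-s).$$

Let $\gamma=q\sqrt Q$, so that $d\ge2\gamma$ on the modes of $u$. From (3) and (4),

$$\tfrac d{dt}\|u\|^2\le(-\gamma+C\|\nabla v\|^2)\|u\|^2+R^2\gamma^{-1}\|\eta\|^2 .$$

The hypothesis implies $\gamma\ge2Cg$. Gronwall's inequality and then (5) give

$$\limsup\|u\|^2\le2e^{Cg}R^2\gamma^{-2}\limsup\|\eta\|^2\le Ce^{Cg}R^2\gamma^{-2}\limsup\|u\|^2 .$$

These limits are finite, and the last prefactor is less than one. Both limits therefore vanish. ∎

### D. Suppression of chaos

Two-dimensionality does not by itself exclude time dependence. Every mode of the model in [5] is invariant under a half-turn about the vertical axis:

$$(x,y,z)\to(-x,-y,z),\qquad (v_1,v_2,v_3,\theta)\to(-v_1,-v_2,v_3,\theta).$$

Equations (1) and (2) respect this symmetry, and we work in the full class of solutions that have it. This excludes planar zonal flows, which the field does not damp and which can destabilize rolls [12].

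Call a solution *recurrent* if each of its states is the $L^2$ limit of its states along a sequence of times tending to infinity. Periodic, quasi-periodic and recurrent chaotic motions are all of this kind.

**Theorem 7.** *Assume (11), with $Q_0$ sufficiently large. Every $y$-independent solution with the half-turn symmetry converges to a steady state. Consequently, every recurrent three-dimensional solution with this symmetry is in fact steady and independent of $y$.*

*Proof.* The second claim follows from the first, since Theorem 4 forces a recurrent solution to be independent of $y$. For the first claim we combine the energy–enstrophy cancellation familiar from [13] with a cone argument of the kind used for inertial manifolds [14].

A $y$-independent solution is smooth for $t>0$. Its component $v_2$ is a decaying passive scalar, which we discard. The stream function is a sum of modes $\sin mk_cx\,\sin n\pi z$ with $m,n\ge1$. The mode $m=n=1$ has $\rho=\rho_c=3\pi^2/2$, and all others have $\rho\ge2\rho_c$.

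Write $v=A\phi+V$, where $\phi$ is the normalized velocity of the lowest mode. Put $B(f,g)=\Pi(f\cdot\nabla g)$ and $M=-\Delta-\rho_c$. Then

$$M\phi=0,\qquad B(\phi,\phi)=0,\qquad \langle B(f,f),Mf\rangle=0\tag{13}$$

for every planar solenoidal $f$. With $h$ as in Theorem 4, we have $P_r\le h^{-7}$, and $\|v\|\le Ch^3$ at late times.

*Step 1: $V$ becomes small.* Let $\chi=\theta-(-\Delta)^{-1}v_3$. The equations become

$$\partial_tv+B(v,v)+\mathcal Kv=R\,\Pi(\chi e_3),\tag{14}$$

$$P_r(\partial_t\chi+v\cdot\nabla\chi)-\Delta\chi=-P_rg,\qquad g=v\cdot\nabla(-\Delta)^{-1}v_3+(-\Delta)^{-1}\partial_tv_3 .\tag{15}$$

The symbol of $\mathcal K$ is $\rho(1-\beta^2)$. It equals $-\rho_c\varepsilon$ on $\phi$ and is at least $\rho/4$ on the other modes.

By (14) and $H^2\subset L^\infty$, we have $\|g\|_{H^{-1}}\le C(\|v\|^2+\|v\|+\|\chi\|)$. Testing (15) with $\chi$ gives

$$\limsup\|\chi\|\le CP_rh^6\le C/h .$$

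Testing (14) with $Mv$ and using (13) gives

$$\tfrac d{dt}\langle Mv,v\rangle+\tfrac18\|\Delta V\|^2\le C\|\chi\|^2 .$$

Since $\langle Mv,v\rangle$ is comparable to $\|\nabla V\|^2$, we obtain $\|\nabla V\|\le C/h$ at late times.

*Step 2: the time derivatives.* Put

$$\xi=\partial_tv=b\phi+\xi_\perp,\qquad b=\dot A,\qquad \sigma=\partial_t\chi,\qquad N=\langle M\xi,\xi\rangle,$$

and differentiate (14) and (15) in time. Polarizing (13) gives

$$\big|\langle B(v,\xi)+B(\xi,v),M\xi\rangle\big|=\big|\langle B(\xi,\xi),MV\rangle\big|\le C\|\nabla V\|\,\|\xi\|_{H^2}^2 .$$

Also $\langle B(\phi,\xi)+B(\xi,\phi),\phi\rangle=0$. The large amplitude $A$ thus drops out of the equations for both $N$ and $b$. For large $h$,

$$\dot N+\tfrac18\|\Delta\xi_\perp\|^2\le Ch^{-1}b^2+C\|\sigma\|^2,$$

$$|\dot b|\le Ch^{-1}(|b|+\sqrt N)+C\|\sigma\| .$$

The source in the equation for $\sigma$ is $-P_r(\xi\cdot\nabla\chi+\partial_tg)$. Its $H^{-1}$ norm is at most $CP_r(h^3\|\xi\|_{H^2}+\|\sigma\|)$. Therefore

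$$P_r\tfrac d{dt}\|\sigma\|^2+\|\sigma\|^2\le Ch^{-8}\big(b^2+\|\Delta\xi_\perp\|^2\big).$$

Let $Z=N+\Lambda P_r\|\sigma\|^2$, and note that $\|\Delta\xi_\perp\|^2\ge2\rho_cN\ge16N$. Choosing first $\Lambda$ and then $h$ large, we obtain

$$\dot Z\le-Z+\tfrac14b^2-\tfrac\Lambda4\|\sigma\|^2,\qquad \big|\tfrac d{dt}b^2\big|\le\tfrac14(b^2+Z)+\tfrac\Lambda4\|\sigma\|^2 .$$

It follows that $\frac d{dt}(b^2-Z)\ge-\frac12(b^2-Z)$.

*Step 3: convergence.* There are two cases.

- If $b^2\le Z$ at all late times, then $\dot Z\le-\frac34Z$. Both $Z$ and $b$ decay exponentially.
- Otherwise $b^2>Z$ at some late time, and hence at all later times. Then $b$ never vanishes, so $A$ is monotone and bounded. Thus $|b|$ is integrable, and so is $\sqrt Z<|b|$.

In both cases $\|\xi\|+\|\sigma\|$ is integrable in time. The solution converges in $L^2$, and its limit is steady by continuity of the planar flow. ∎

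## V. Conclusions

In the low-Prandtl-number limit, a horizontal field keeps convection two-dimensional at least up to $R/R_c-1=c_0P_r^2Q^{3/2}$. This holds for the full equations and for disturbances of any size. Within the symmetry class of the twelve-mode model, it also excludes periodic, quasi-periodic and chaotic convection. The underlying estimate improves the admissible amplitude of a planar flow from $Q^{1/2}$ to $Q^{3/4}$.

The results have the following limits.

- Equation (12) is a lower bound. We have not proved a matching upper bound, and the true exponent may be larger, as the simulations of [6] suggest.
- The constants have not been evaluated. We make no numerical prediction for mercury, and none for rigid plates.
- The box is fixed, which removes the long-wave instabilities of an unbounded layer [15].
- The condition $P_r\le Q^{-7/4}$ is probably not optimal, but the global statement needs some condition of this kind. Steady rolls along $x$ bifurcate from conduction at $R=\rho(\rho^2+Qq^2)/q^2$, with $\rho=q^2+\pi^2$. Global two-dimensionality up to $r-1\sim P_r^2Q^{3/2}$ must therefore fail when $Q\gg P_r^{-4}$.

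## Appendix: The twelve-mode model

We use the equations and mode names of [5]. Steady rolls along the field have

$$W_{101}^2=\frac{12\pi^2(r-1)}{P_r^2},\qquad T_{101}=\frac{2W_{101}}{3\pi^2r},\qquad \pi P_rT_{002}=\frac1r-1 .$$

The wavy disturbance $(W_{111},Z_{010},Z_{111},T_{111})$ obeys a closed linear system. As $P_r\to0$ at fixed $W_{101}$ and $Q$, we have $r\to1$, and the temperature is slaved to $T_{111}=W_{111}/2\pi^2$. There remain

$$\dot W_{111}=-a_1W_{111}-W_{101}Z_{010},$$

$$\dot Z_{010}=-a_2Z_{010}+\tfrac\pi8W_{101}(\pi W_{111}+Z_{111}),$$

$$\dot Z_{111}=-a_3Z_{111}+\pi W_{101}Z_{010},$$

where

$$a_1=\tfrac{5\pi^2}{16}+\tfrac Q4,\qquad a_2=\tfrac{\pi^2}2+Q,\qquad a_3=2\pi^2+\tfrac Q4 .$$

The growth rate $s$ satisfies

$$(s+a_1)(s+a_2)(s+a_3)+\tfrac{27\pi^4}{128}W_{101}^2=0 .$$

By the Routh–Hurwitz criterion, oscillations set in when the last term equals $(a_1+a_2)(a_2+a_3)(a_1+a_3)$. Hence, for the wavy threshold of the model,

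$$\lim_{P_r\to0}\frac{r_o-1}{P_r^2}=\frac{5}{2592\,\pi^6}\,(13\pi^2+20Q)(2\pi^2+Q)(37\pi^2+8Q).$$

At $P_r=0.025$ this formula gives $r_o\approx1.0012$, $1.043$ and $1.061$ for $Q=0$, $38$ and $45$. Ref. [5] reports onset at $r=1.0011$ for $Q=0$. At $r=1.05$ it reports wavy rolls for $Q=38$ and steady rolls for $Q=45$, in agreement with these values.

The local exponent of $r_o(Q)-r_o(0)$ rises from $1$ to $3$ as $Q$ increases. The fitted value $1.1$ is thus a crossover value.
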